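\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\begin{document}

\title{Norming Algebras, the Parallelogram Law, and Automatic Complete
Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L30, 46L07, 47L55}
\keywords{norming algebra, completely bounded isomorphism, row and column
estimates}

\begin{abstract}
Pitts proved that a bounded isomorphism $u$ of an operator algebra onto an
operator algebra with a norming $C^*$-subalgebra satisfies
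$\norm{u}_{cb}\leq\norm{u}\norm{u^{-1}}^4$. We give a short,
self-contained proof with the same constant. The Grothendieck-type
estimate behind the theorem is obtained from the identity
$(1\pm ih)^*(1\pm ih)=1+h^2$, for self-adjoint $h$, and the parallelogram
law. The same construction gives an explicit factorization of length two,
with constant one, for rows and columns over a unital $C^*$-algebra.
\end{abstract}
\maketitle

\section{Introduction and the Norming Theorem}

A bounded isomorphism between operator algebras need not be completely
bounded. Pitts~\cite[Theorem~1.4]{Pitts} showed that it is completely
bounded whenever its range contains a $C^*$-algebra which is norming in
the sense of Pop, Sinclair and Smith~\cite{PSS}. He applied this to
representations of $C^*$-algebras, to CSL algebras and to subalgebras of
$C^*$-diagonals.

Pitts's argument is a brief reduction to a result quoted
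from~\cite[Lemma~7.7]{PisierBook}: a bounded homomorphism $\pi$ of a
$C^*$-algebra into $\bh$ has norm at most $\norm{\pi}^2$ on rows and on
columns. All of the difficulty lies in that estimate, which comes from the
work of Christensen~\cite{Christensen} and Haagerup~\cite{Haagerup83} on
the similarity problem. The usual route to it passes through the
noncommutative little Grothendieck inequality of Pisier~\cite{Pisier78}
and Haagerup~\cite{Haagerup85}. The shortest derivation we know is
in~\cite[Lemma~2.9]{Dickson}, where the estimate is credited to
Christensen. It assumes that inequality, uses polar decomposition in the
bidual, and reaches the weaker constant $\sqrt2\norm{\pi}^2$. The recently
announced solution of Kadison's similarity problem~\cite{OpenAI} offers no
shortcut, as it takes this same estimate as an input.

In this note we prove Pitts's theorem, including the row and column
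estimate, from the continuous functional calculus and the parallelogram
law. No Grothendieck or Khintchine inequality is assumed, and there are no
states, biduals, ultrapowers or extremal arguments. The idea is to
collapse a column into a single element of the algebra by adding its
entries one at a time, after multiplying each by a unitary which makes the
cross terms cancel. The proof is complete in the present section;
Section~2 contains two by-products.

An operator algebra here is a norm-closed subalgebra of some $\bh$, with
the inherited matrix norms. As in~\cite{Pitts}, algebras are taken to be
unital; Remark~\ref{nonunital} removes this assumption. Homomorphisms need
not preserve units. For a linear map $u$, we write $u_{m,n}$ for its
entrywise action on $m\times n$ matrices, and put $u_n=u_{n,n}$ and
$\norm{u}_{cb}=\sup_n\norm{u_n}$. As usual, $|x|=(x^*x)^{1/2}$.

\begin{definition}[\cite{PSS,Pitts}]
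Let $\D$ be a $C^*$-subalgebra of an operator algebra $\B$, and let
$\lambda>0$. Then $\D$ \emph{$\lambda$-norms} $\B$ if
\[
\lambda\norm{X}\leq\sup\{\norm{RXC}: R\in M_{1,n}(\D),\ C\in M_{n,1}(\D),\
\norm{R}\leq1,\ \norm{C}\leq 1\}
\]
for all $n$ and all $X\in M_n(\B)$. If this holds with $\lambda=1$, then
$\D$ \emph{norms} $\B$.
\end{definition}

The proof rests on the following Pythagorean identity.

\begin{lemma}\label{pyth}
Let $y$ and $a$ be invertible elements of a $C^*$-algebra $\D$. There is a
unitary $v\in\D$ such that, for both choices of sign, $y\pm va$ is
invertible and
\[
|y\pm va|^2=|y|^2+|a|^2 .
\]
\end{lemma}

\begin{proof}
Put $h=|ay^{-1}|$ and $v=ihya^{-1}$. Since $y^*h^2y=a^*a$, we have
$v^*v=1$, and $v$ is invertible, so it is unitary. Now
$y\pm va=(1\pm ih)y$ is invertible, and
$|y\pm va|^2=y^*(1+h^2)y=y^*y+a^*a$.
\end{proof}

The freedom to choose the sign yields the row and column estimate.

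\begin{theorem}\label{rowcol}
Let $\D$ be a $C^*$-algebra and $\pi:\D\to\bh$ a bounded homomorphism. For
all $C\in M_{n,1}(\D)$ and $R\in M_{1,n}(\D)$,
\[
\norm{\pi_{n,1}(C)}\leq\norm{\pi}^2\norm{C}
\qquad\text{and}\qquad
\norm{\pi_{1,n}(R)}\leq\norm{\pi}^2\norm{R}.
\]
\end{theorem}

\begin{proof}
Let $c_1,\dots,c_n$ be the entries of $C$. Fix $\eps>0$ and a unit vector
$\xi\in\Hil$, and put
\[
L(x)=\pi(x)\xi,\qquad a_j=(c_j^*c_j+\eps1)^{1/2},\qquad y_0=\sqrt\eps\,1.
\]
For $j=1,\dots,n$ in turn, let $v_j$ be the unitary given by
Lemma~\ref{pyth} for $y_{j-1}$ and $a_j$, and set
$y_j=y_{j-1}\pm v_ja_j$. By the parallelogram law, the sign can be chosen
so that
\[
\norm{L(y_j)}^2\geq\norm{L(y_{j-1})}^2+\norm{L(v_ja_j)}^2 .
\]
Whatever the signs, each $y_j$ is invertible and
$|y_n|^2=C^*C+(n+1)\eps1$.

Write $c_j=d_jv_ja_j$, where $d_j=c_ja_j^{-1}v_j^*$. Then
$L(c_j)=\pi(d_j)L(v_ja_j)$, and $\norm{d_j}\leq1$ because
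$c_j^*c_j\leq a_j^2$. Therefore
\[
\sum_{j=1}^n\norm{L(c_j)}^2
\leq\norm{\pi}^2\sum_{j=1}^n\norm{L(v_ja_j)}^2
\leq\norm{\pi}^2\norm{L(y_n)}^2
\leq\norm{\pi}^4\bigl(\norm{C}^2+(n+1)\eps\bigr).
\]
The left side is $\norm{\pi_{n,1}(C)\xi}^2$. As $\eps$ and $\xi$ were
arbitrary, the column estimate follows. For rows, apply it to the column
$R^*$ and the homomorphism $x\mapsto\pi(x^*)^*$, which has the same norm
as $\pi$.
\end{proof}

We can now prove Pitts's theorem. This last step is his, and he bases it
on~\cite[Theorem~2.10]{PSS}.

\begin{theorem}[Pitts]\label{main}
Let $u:\A\to\B$ be a bounded isomorphism of operator algebras, and suppose
that a $C^*$-subalgebra $\D\subseteq\B$ $\lambda$-norms $\B$. Then $u$ is
completely bounded, with
\[
\norm{u}_{cb}\leq\lambda^{-1}\norm{u}\norm{u^{-1}}^4 .
\]
In particular, $\norm{u}_{cb}\leq\norm{u}\norm{u^{-1}}^4$ when $\D$ norms
$\B$.
\end{theorem}

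\begin{proof}
Say $\A\subseteq\bh$. By the open mapping theorem, $u^{-1}$ is bounded, so
$\pi=u^{-1}|_\D$ is a bounded homomorphism of $\D$ into $\bh$. Let
$T\in M_n(\A)$, and let $R\in M_{1,n}(\D)$ and $C\in M_{n,1}(\D)$ be
contractions. Theorem~\ref{rowcol} gives
\[
\norm{R\,u_n(T)\,C}=\norm{u\bigl(\pi_{1,n}(R)\,T\,\pi_{n,1}(C)\bigr)}
\leq\norm{u}\norm{u^{-1}}^4\norm{T}.
\]
The supremum of the left side over $R$ and $C$ is at least
$\lambda\norm{u_n(T)}$.
\end{proof}

\begin{remark}\label{nonunital}
Both theorems hold for non-unital algebras, with the same constants. A
unit was needed only for Theorem~\ref{rowcol}. If $\D$ has none, fix a
contraction $e\in\D$ and run that proof in the unitization of $\D$, with
$L(x)=\pi(xe)\xi$. We still have $\norm{L}\leq\norm{\pi}$. Each $d_j$ lies
in the ideal $\D$, so $L(c_j)=\pi(d_j)L(v_ja_j)$ still holds. Thus
$\sum_j\norm{\pi(c_je)\xi}^2\leq\norm{\pi}^4\norm{C}^2$, and it remains to
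let $e$ run through an approximate unit.
\end{remark}

\begin{remark}
As noted in~\cite{Pitts}, it follows that a bounded homomorphism $u$ of
$\A$ onto such an algebra $\B$ is completely bounded even if it is not
injective. Indeed, the quotient of an operator algebra by a closed ideal
is completely isometrically isomorphic to an operator
algebra~\cite[Proposition~2.3.4]{BLM}. So Theorem~\ref{main} applies to
the induced map on $\A/\ker u$, and the quotient map is completely
contractive.
\end{remark}

\begin{remark}
Several ingredients of the proof of Theorem~\ref{rowcol} have precedents.
Paying a factor $\norm{\pi}$ to replace an element by one of the same
modulus is Christensen's device; see~\cite{Christensen}
and~\cite[Lemma~2.9]{Dickson}. Perturbation in the directions $\pm ih$
appears infinitesimally in Haagerup's approach to Grothendieck
inequalities~\cite{Haagerup85}, where one first arranges that a norm is
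attained at a unitary and then expands $e^{ith}$ to second order. Also,
$y_n$ has the form $(1\pm ih_n)\cdots(1\pm ih_1)y_0$, a noncommutative
analogue of the Riesz products which Blei~\cite{Blei} uses for the
classical Grothendieck inequality. What we have not found in the
literature is the recursive choice $h_j=|a_jy_{j-1}^{-1}|$. It makes the
squared moduli add exactly, so that there is neither a maximizer to find
nor an error term to control.
\end{remark}

\section{Applications}

For the consequences of Theorem~\ref{main} we refer to~\cite{Pitts}. Here
we use Lemma~\ref{pyth} to sharpen two results of Dickson.

\subsection{An Application to Factorization of Rows and Columns}
Dickson~\cite{Dickson} deduced from the row estimate, by way of a
universal operator algebra, that rows over a unital $C^*$-algebra have
factorizations of length two, in Pisier's sense, with a constant less than
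$55$. If both signs are kept at each step of the proof of
Theorem~\ref{rowcol}, one obtains an explicit factorization with constant
one.

\begin{theorem}\label{factor}
Let $C$ be a row or column over a unital $C^*$-algebra $\D$, with
$\norm{C}<1$. Then
\[
C=\alpha_0\Delta_1\alpha_1\Delta_2\alpha_2,
\]
where the $\alpha_i$ are rectangular scalar matrices, the $\Delta_i$ are
diagonal matrices over $\D$, and all five factors are contractions.
\end{theorem}

\begin{proof}
Taking adjoints if necessary, assume that $C$ is a column with entries
$c_1,\dots,c_n$. Choose $\eps>0$ with $\norm{C}^2+(n+1)\eps\leq1$, and put
$a_j=(c_j^*c_j+\eps1)^{1/2}$. Below, $\omega$ ranges over $\{\pm1\}^n$,
and $\sigma$ ranges over the words in $\pm1$ of length $0\leq|\sigma|<n$.

Start with $y_\emptyset=\sqrt\eps\,1$. Given $y_\sigma$, let $v_\sigma$ be
the unitary from Lemma~\ref{pyth} for $y_\sigma$ and $a_{|\sigma|+1}$, and
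set $y_{(\sigma,\pm1)}=y_\sigma\pm v_\sigma a_{|\sigma|+1}$. Then
$|y_\omega|^2=C^*C+(n+1)\eps1\leq1$, and
\begin{equation}\label{haar}
y_\omega=\sqrt\eps\,1+\sum_\sigma\chi_\sigma(\omega)\,
v_\sigma a_{|\sigma|+1},
\end{equation}
where $\chi_\sigma(\omega)$ equals $\omega_{|\sigma|+1}$ if $\omega$
begins with $\sigma$, and is $0$ otherwise. The $\chi_\sigma$ are the Haar
functions. They are orthogonal to one another and to the constants, and
$\sum_\omega\chi_\sigma(\omega)^2=2^{n-|\sigma|}$.

Let $\alpha_2$ be the column with $2^n$ entries equal to $2^{-n/2}$, let
$\Delta_2=\operatorname{diag}(y_\omega)$, and let $\alpha_1$ have
$(\sigma,\omega)$ entry $2^{(|\sigma|-n)/2}\chi_\sigma(\omega)$.
By~\eqref{haar}, the $\sigma$ entry of the column
$\alpha_1\Delta_2\alpha_2$ is $2^{-|\sigma|/2}v_\sigma a_{|\sigma|+1}$.
Let
\[
\Delta_1=\operatorname{diag}\bigl(c_{|\sigma|+1}\,a_{|\sigma|+1}^{-1}\,
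v_\sigma^*\bigr),
\]
and let $\alpha_0$ have $(j,\sigma)$ entry $2^{-|\sigma|/2}$ if
$|\sigma|=j-1$, and $0$ otherwise. The $j$th entry of the full product is
$\sum_{|\sigma|=j-1}2^{-|\sigma|}c_j=c_j$. Finally, $\alpha_0$ and
$\alpha_1$ have orthonormal rows, $\alpha_2$ is a unit vector, and the
entries of $\Delta_1$ and $\Delta_2$ are contractions.
\end{proof}

\subsection{An Application to Close $C^*$-Algebras}
For subspaces $E$ and $F$ of a normed space, let $d(E,F)$ be the Hausdorff
distance between their closed unit balls. On $C^*$-subalgebras of $\bh$
this is the Kadison--Kastler metric, and its row version is
\[
d_{\rm row}(\D_1,\D_2)=\sup_n d\bigl(M_{1,n}(\D_1),M_{1,n}(\D_2)\bigr).
\]
Dickson~\cite{Dickson} proved that $d_{\rm row}\leq220\,d$ for unital
$C^*$-algebras. With Theorem~\ref{factor} in place of his factorization,
the same argument gives the following.

\begin{corollary}
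If $\D_1,\D_2\subseteq\bh$ are unital $C^*$-algebras, then
$d_{\rm row}(\D_1,\D_2)\leq2\,d(\D_1,\D_2)$.
\end{corollary}

\begin{proof}
Let $\gamma>d(\D_1,\D_2)$, and let $R$ be a row over $\D_1$ with
$\norm{R}<1$. Factor $R$ as in Theorem~\ref{factor}, and replace each
diagonal entry of $\Delta_1$ and $\Delta_2$ by a contraction in $\D_2$ at
distance at most $\gamma$ from it. The new product $R'$ is a contractive
row over $\D_2$, and $\norm{R-R'}\leq2\gamma$. Such rows $R$ are dense in
the closed unit ball, and the roles of $\D_1$ and $\D_2$ are symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM}
D.~P. Blecher and C.~Le~Merdy, \emph{Operator algebras and their
modules---an operator space approach}, Oxford University Press, 2004.

\bibitem{Blei}
R.~Blei, \emph{The Grothendieck inequality revisited}, Mem. Amer. Math.
Soc. \textbf{232} (2014); arXiv:1111.7304.

\bibitem{Christensen}
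E.~Christensen, \emph{On non self-adjoint representations of
$C^*$-algebras}, Amer. J. Math. \textbf{103} (1981), 817--833.

\bibitem{Dickson}
L.~Dickson, \emph{A Kadison Kastler row metric and intermediate
subalgebras}, Internat. J. Math. \textbf{25} (2014); arXiv:1404.3070.

\bibitem{Haagerup83}
U.~Haagerup, \emph{Solution of the similarity problem for cyclic
representations of $C^*$-algebras}, Ann. of Math. (2) \textbf{118} (1983),
215--240.

\bibitem{Haagerup85}
U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on
$C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{OpenAI}
OpenAI, \emph{Kadison's similarity theorem through uniform derivation
estimates}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pisier78}
G.~Pisier, \emph{Grothendieck's theorem for noncommutative $C^*$-algebras,
with an appendix on Grothendieck's constants}, J. Funct. Anal. \textbf{29}
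(1978), 397--415.

\bibitem{PisierBook}
G.~Pisier, \emph{Similarity problems and completely bounded maps}, second
ed., Lecture Notes in Math., vol. 1618, Springer, 2001.

\bibitem{Pitts}
D.~R. Pitts, \emph{Norming algebras and automatic complete boundedness of
isomorphisms of operator algebras}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 1757--1768; arXiv:math/0609604.

\bibitem{PSS}
F.~Pop, A.~M. Sinclair and R.~R. Smith, \emph{Norming $C^*$-algebras by
$C^*$-subalgebras}, J. Funct. Anal. \textbf{175} (2000), 168--196.

\end{thebibliography}
\end{document}
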